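\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\pc}{\phi_{\rm c}}
\newcommand{\pd}{\phi_{\rm d}}
\newcommand{\ps}{\phi_{\rm s}}
\newcommand{\ua}{\underline{\alpha}_N}
\newcommand{\hg}{\hat g}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Sharp coexistence for a model with forest fires]{Sharp coexistence threshold and extinction times for a population model with forest fire epidemics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fredes, Linker and Remenik showed that forest fire epidemics allow two species of different fitness to coexist on a random 3-regular graph with $N$ vertices. We find the optimal time scales in their theorem and an explicit threshold for coexistence. Above the threshold the weaker species lives for a time $\exp(\Theta(N\alpha_N\log(e/\alpha_N)))$, where $\alpha_N\gg1/N$ is the infection probability of the fitter species. For fixed infection probabilities, the chance of an early extinction from the worst macroscopic initial condition is exponentially small above the threshold and at least polynomial below it. The threshold grows like $\frac13\log\phi_2$ in the fitness $\phi_2$ of the fitter species; the earlier bound was of order $\sqrt{\phi_2\log\phi_2}$. We also show that the conjectured dichotomy between coexistence and domination holds exactly when the equilibrium of the fitter species is stable, and we give a domination region which is optimal to leading order as $\phi_2\to\infty$.
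\end{abstract}

\maketitle

\section{Introduction and main results}

Coexistence of competing species is usually detected through invasion: two species should persist if each can grow from low density while the other is resident. For difference equations of Lotka--Volterra type it is enough to check this at equilibria, because time averages along resident orbits agree with equilibrium values \cite{HHJ}. Nonlinear competition destroys this averaging property. A species may then persist alongside an oscillating resident although it cannot invade the resident's equilibrium \cite{AM,FY}, and the general criteria for permanence involve every invariant measure of the resident dynamics \cite{RSS}.

Epidemics which wipe out whole clusters of hosts are a natural source of such nonlinearity. Durrett and Remenik \cite{DR} introduced a particle system of this kind with a chaotic limit, and Fredes, Linker and Remenik \cite{FLR} proved that in its two-type version the epidemics can protect the weaker species. They left open where coexistence begins and how long it lasts. These two questions are the subject of this paper.

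\subsection{The multi-type moth model}

Let $G_N$ be a 3-regular graph with $N$ vertices. Each site is vacant or holds one individual of type $1$ or $2$. A time step has two stages.

\smallskip
\noindent\underline{Growth:} Every individual of type $i$ is replaced by Poisson$[\beta(i)]$ offspring, placed at independent uniform sites. A site which receives several keeps one of them, chosen uniformly.

\noindent\underline{Epidemic:} Sites of type $i$ are attacked independently with probability $\alpha_N(i)$. Every cluster of type $i$ sites which contains an attacked site becomes vacant.
\smallskip

We write $\rho^N_k(i)$ for the density of type $i$ at time $k$ and $\tau^i_N$ for its extinction time. We assume that
\begin{equation}\label{eq:alpha}
\alpha_N(i)\longrightarrow\alpha(i)\in[0,1)\quad\text{and}\quad N\alpha_N(i)\longrightarrow\infty,\qquad i=1,2,
\end{equation}
and put $\ua=\min_i\alpha_N(i)$. The \emph{fitness} of type $i$ is $\phi_i=(1-\alpha(i))\beta(i)$, and throughout $1<\phi_1<\phi_2$. The graphs form a fixed sequence with two properties:
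\begin{enumerate}[label=(G\arabic*)]
\item for each $R$, the ball $B(o,R)$ is a tree for all but $o(N)$ sites $o$;
\item there is a $\kappa_0\in(0,1]$ such that every set $A$ with $|A|\le N/2$ has at least $\kappa_0|A|$ neighbors outside $A$.
\end{enumerate}
Random 3-regular graphs have these properties with probability tending to one (\cite[Lem.~3.2]{DR}, \cite{Bol}), so our results hold for a typical realization of the graph used in \cite{FLR}.

\subsection{Coexistence and domination}

Theorem 1.1 of \cite{FLR}, with the thresholds given in Section 2 there, assumes $\ua\log N\to\infty$ and states that with high probability:
\begin{itemize}[leftmargin=20pt]
\item type 2 survives up to time $N^{c\ua}$;
\item so does type 1, if $\phi_2>2\log2$ and $\phi_1>\mathcal F_1$, where $\mathcal F_1=\Theta(\sqrt{\phi_2\log\phi_2})$;
\item type 1 dies out in time $O(\log N)$ if $\phi_1<\mathcal F_2$, where $\mathcal F_2-1\sim\frac12\phi_2e^{-3\phi_2/2}$.
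\end{itemize}
We know of no later improvement. To state ours, let $f(y)=1-e^{-y}$, $\psi(y)=f(y)/y$, and
\[
G_\alpha(q)=\frac{2(1-q)}{1+\sqrt{1-4(1-\alpha)q(1-q)}},\qquad \hg_\alpha(q)=q\,G_\alpha(q)^3 .
\]
In the absence of type 1, the rescaled density $y=\beta(2)\rho(2)$ follows in the limit the map
\begin{equation}\label{eq:H}
H(y)=\phi_2\,\hg_{\alpha(2)}(f(y))=\phi_2\,y\,e^{-u(y)-3v(y)},\qquad u=-\log\psi,\quad v=-\log G_{\alpha(2)}\circ f.
\end{equation}
This map has a unique positive fixed point $y_*$. Its maximum is $Y=\gamma\phi_2$, where $\gamma=\max\hg_{\alpha(2)}$. The fixed point is stable if and only if $\phi_2\le\ps$, where $\ps=2\log2$ when $\alpha(2)=0$, and otherwise $\ps$ is the value of $\phi_2$ at which $H'(y_*)=-1$. Define
\begin{equation}\label{eq:thr}
\pc=\frac{y_*}{1-e^{-y_*}},\qquad
\pd=\begin{cases}\pc&\text{if }\phi_2\le\ps,\\[3pt]
\max\Big\{\phi_2^{\,u(Y)/(u(Y)+3v(Y))},\ \dfrac1{\psi(H(Y))}\Big\}&\text{if }\phi_2>\ps.\end{cases}
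\end{equation}
Both depend only on $\alpha(2)$ and $\phi_2$. They satisfy $1<\pd\le\pc\le\phi_2$ and, as $\phi_2\to\infty$,
\begin{equation}\label{eq:asy}
\pc\sim\tfrac13\log\phi_2,\qquad \pd-1\sim\frac{(\log\phi_2)^2}{3\gamma\phi_2}.
\end{equation}
Finally, let
\[\omega_N=N\alpha_N(2)\log\big(e/\alpha_N(2)\big),\qquad\text{so that}\quad \log N\ll\omega_N\le N.\]

\begin{theo}\label{thm:main}
Assume \eqref{eq:alpha}, \textup{(G1)} and \textup{(G2)}. For every $l>0$ there are $c,C>0$ such that, for all large $N$ and all initial conditions with $\rho_0^N(1),\rho^N_0(2)\ge l$,
\begin{equation}\label{eq:surv}
\P\big(e^{cN}\le\tau^2_N\le e^{CN}\big)\ge1-e^{-cN},
\end{equation}
and the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \textup{(Coexistence)} If $\phi_1>\pc$, then
\begin{equation}\label{eq:coex}
\P\big(e^{c\omega_N}\le\tau^1_N\le e^{C\omega_N}\big)\ge1-e^{-c\omega_N}.
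\end{equation}
\item \textup{(Domination)} If $\phi_1<\pd$, then
\begin{equation}\label{eq:dom}
\P\big(c\log N\le\tau^1_N\le C\log N\big)\ge1-1/N.
\end{equation}
\end{enumerate}
Moreover:
\begin{enumerate}[label=\textup{(\roman*)},resume]
\item \textup{(Sharpness)} If $\phi_1<\pc$, there are $l,C>0$ such that for every large $N$ some initial condition with $\rho_0^N(1),\rho^N_0(2)\ge l$ has
\[\P\big(\tau^1_N\le C\log N\big)\ge N^{-C/\ua^2}.\]
\end{enumerate}
\end{theo}

\begin{remark}\leavevmode
\begin{enumerate}[label=(\roman*),leftmargin=25pt]
\item If $\ua\ge N^{-1/4}$, and so in the whole range treated in \cite{FLR}, part (iii) is incompatible with \eqref{eq:coex}. Thus $\pc$ is the exact threshold for \eqref{eq:coex}. When $\phi_2\le\ps$, parts (i) and (ii) already cover every $\phi_1\neq\pc$.
\item Exponentially long coexistence was expected in \cite{FLR}. It holds when $\alpha(2)>0$ and fails when $\alpha(2)=0$. In the latter case, suppressing the epidemics of type 2 for $O(\log(1/\alpha_N(2)))$ steps makes type 1 so rare that it is cheap to remove.
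\item Our regions contain those of \cite{FLR}. Indeed $\mathcal F_1\ge\pc$ by Theorem \ref{thm:ds}(i) below, with equality when $H$ increases on $[0,y_*]$, and $\mathcal F_2=\min\{\pc,1/\psi(H(\phi_2/2))\}\le\pd$. The restriction $\phi_2>2\log2$ disappears: if $\alpha(2)>0$, then $\pc<\phi_2$ for every $\phi_2>1$.
\end{enumerate}
\end{remark}

For $\phi_2>\ps$ there is a gap between $\pd$ and $\pc$. It is not an artifact of the proof: even if one asks only for probabilities tending to one, neither rate in \eqref{eq:asy} can be improved.

\begin{theo}\label{thm:gap}
Assume in addition that $\alpha(1),\alpha(2)>0$, and fix $\theta\in(0,1)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There are arbitrarily large $\phi_2$ such that, for every $\phi_1<\theta\pc$, \eqref{eq:dom} holds from a nonempty open set of positive initial densities.
\item There are arbitrarily large $\phi_2$ such that, for some $\phi_1<1+(\pd-1)/\theta$, \eqref{eq:coex} holds from a nonempty open set of positive initial densities.
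\end{enumerate}
\end{theo}

We do not classify the behavior at every parameter in the gap, and we do not treat $\phi_1=\pc$.

The overall strategy, approximation by a dynamical system followed by a study of invasion rates, is that of \cite{FLR}. The main new step is to show that, among all orbits of $H$, the fixed point is the hardest to invade, even when it is unstable. This is a problem of ergodic optimization \cite{Jen}, and we solve it by exhibiting a coboundary, which then serves as a Lyapunov function for the particle system. The second new step is a global exclusion result valid up to the period doubling point. It is a general principle that an interior attractor gives exponentially long survival when one-step deviations are exponentially unlikely \cite{FS}. That hypothesis fails here when $\alpha(2)=0$, and the scale $\omega_N$ comes from the unequal costs of upward and downward deviations.

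\section{The limiting dynamical system}

\subsection{Derivation of the limit}

We use the coordinates $x=(x_1,x_2)=(z,y)=(\beta(1)\rho(1),\beta(2)\rho(2))$, which range over a compact triangle $\X$, and write $S=z+y$. After the growth stage the sites are independent, and have types 1 and 2 with probabilities
\[r=z\psi(S),\qquad q=y\psi(S).\]
So the rescaled densities $(z_k,y_k)$ form a Markov chain. One step can be run from any $x\in\X$, by giving each site Poisson$[x_i]$ offspring of type $i$. We call the result $x'=(z',y')$.

Let $\mathcal C$ be the cluster of the root in site percolation with density $q$ on the 3-regular tree. By \cite[Prop.~2.1]{FLR},
\begin{equation}\label{eq:g}
g_\alpha(q):=\mathbf E_q\big[(1-\alpha)^{|\mathcal C|};\,1\le|\mathcal C|<\infty\big]=(1-\alpha)\hg_\alpha(q).
\end{equation}
The limiting map is therefore
\[h(z,y)=\big(\phi_1\hg_{\alpha(1)}(r),\ \phi_2\hg_{\alpha(2)}(q)\big),\qquad h(0,y)=(0,H(y)).\]
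Since $1-q\le G_\alpha(q)\le1$, we have $cx_i\le h_i(x)\le\phi_i\psi(S)x_i$ on $\X$.

\subsection{Approximation result}

\begin{theo}\label{thm:approx}
For every $\delta>0$ there is a $c>0$ such that, for large $N$, all $x\in\X$ and $i=1,2$,
\begin{align}
\P_x\big(x_i'<(1-\delta)h_i(x)\big)&\le e^{-cNx_i},\label{eq:low}\\
\P_x\big(x_i'>h_i(x)+\delta\big)&\le e^{-cN\alpha_N(i)}.\label{eq:up}
\end{align}
The bound \eqref{eq:low} does not need the condition $N\alpha_N(i)\to\infty$.
\end{theo}

We will also use that survivors are in particular not attacked themselves, so that their number is dominated by a binomial variable. With $\phi_{1,N}=(1-\alpha_N(1))\beta(1)\to\phi_1$, this gives
\begin{equation}\label{eq:bin}
\E_x[z']\le\phi_{1,N}\psi(S)z,\qquad\P_x\big(z'>\phi_1\psi(S)z+\delta\big)\le e^{-cN}.
\end{equation}

\subsection{Phase diagram}

A rare type 1 population is multiplied at each step by about $\phi_1\psi(y)$. Following \cite{FLR}, let
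\[\varphi^n(y)=\prod_{k<n}\psi(H^k(y))^{1/n},\qquad\sigma=\inf_{y>0}\liminf_n\varphi^n(y),\qquad\bar\sigma=\sup_{y>0}\limsup_n\varphi^n(y).\]
(Allowing $y=0$ would not change $\sigma$, and would make $\bar\sigma=1$ trivially.) The coexistence proof in \cite{FLR} goes through the condition $\phi_1\sigma>1$ and the estimate $1/\sigma\le\mathcal F_1$. It is conjectured there that $\phi_1\bar\sigma<1$ implies domination and that $\sigma=\bar\sigma$, which would give a complete dichotomy. We call an orbit \emph{interior} if $z_0,y_0>0$.

\begin{theo}\label{thm:ds}
Along every interior orbit of $h$, $\liminf y_k>0$. Furthermore:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\sigma=1/\pc$. If $\phi_1>\pc$, then $\liminf z_k>0$ along every interior orbit. If $\phi_1<\pc$, then $z_k\to0$ along some interior orbit.
\item $\bar\sigma\le1/\pd$, and $\log(1/\bar\sigma)\sim\log\pd$ as $\phi_2\to\infty$. If $\phi_1<\pd$, then $z_k\to0$ along every interior orbit.
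\item If $\phi_2>\ps$, then $\sigma<\bar\sigma$, and for some $\phi_1\in(1,\pc)$ the map $h$ has an interior orbit of period two.
\end{enumerate}
\end{theo}

So the conjectured dichotomy is true for $\phi_2\le\ps$ and false for every $\phi_2>\ps$. For $\phi_2>\ps$ we obtain the implication from $\phi_1\bar\sigma<1$ to domination only to leading order, in the sense of (ii); its exact form remains open.

\subsection{Connection with the particle system}

The next two propositions contain the information about $h$ that we transfer to the particle system.

\begin{prop}\label{prop:cob}
There is a continuous $\xi:(0,\infty)\to\mathbb R$ such that
\[u(y)-u(y_*)\le\xi(y)-\xi(H(y))\qquad\text{for all }y>0.\]
If $\phi_2>\ps$, the mean of $u$ over any $2$-cycle of $H$ is strictly less than $u(y_*)=\log\pc$.
\end{prop}

\begin{prop}\label{prop:dom}
If $\phi_1<\pd$, then $\int u(S)\,d\mu>\log\phi_1$ for every $h$-invariant probability measure $\mu$ with compact support in $\X\cap\{y>0\}$.
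\end{prop}

\section{Proof of the approximation result}

We begin with a standard bound for local sums \cite{Jan}. Let $X=\sum_oI_o$, where $I_o$ is an indicator determined by the types and attacks in $B(o,K)$. Color the graph with $\chi=\chi(K)$ colors so that sites of equal color are at distance more than $2K$. H\"older's inequality gives $\E e^{\lambda X}\le\exp(\chi^{-1}(e^{\chi\lambda}-1)\E X)$ for all real $\lambda$. Hence, for $\delta\in(0,1)$,
\begin{equation}\label{eq:chern}
\P(X<(1-\delta)\E X)\le e^{-\delta^2\E X/(2\chi)},\qquad\P(X>\E X+\delta N)\le e^{-\delta^2N/(3\chi)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
Fix a type and drop it from the notation. Its sites after the growth stage form a site percolation with density $q\le\bar q:=f(\max_i\beta(i))<1$. Let $X_K$ count the survivors in clusters of size at most $K$, and let $g^K_\alpha$ be defined as in \eqref{eq:g} with the restriction $|\mathcal C|\le K$. By Dini's theorem, $g^K_\alpha(q)/q$ increases to the positive continuous function $(1-\alpha)G_\alpha(q)^3$ uniformly on $[0,\bar q]$. For fixed $K$, $g^K_\alpha(q)/q$ is a polynomial in $\alpha$ and $q$. So, by (G1), for $K$ large and then $N$ large,
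\[(1-\delta)g_\alpha(q)\le\E X_K/N\le g_\alpha(q)+\delta\qquad\text{for all }q\le\bar q.\]
Now \eqref{eq:low} follows from \eqref{eq:chern}, after renaming $\delta$.

We turn to \eqref{eq:up}. Suppose first that $\alpha>0$. There are at most $N/K$ clusters of size larger than $K$, so they contain $\delta N$ or more survivors with probability at most $2^{N/K}(1-\alpha_N)^{\delta N}$. This is exponentially small if $K$ is large, and $X_K$ is controlled by \eqref{eq:chern}.

Suppose now that $\alpha=0$, and let $\pi(q)=q-g_0(q)=\mathbf P_q(|\mathcal C|=\infty)$. Except with probability $e^{-cN}$, at most $(q+\delta)N$ sites are occupied. This is enough if $\pi(q)<6\delta$, so assume $\pi(q)\ge6\delta$; in particular $q>1/2$. It suffices to show that, except with probability $e^{-cN}$, some cluster has at least $(\pi(q)-5\delta)N\ge\delta N$ sites. Indeed, such a cluster escapes the epidemic with probability at most $e^{-\delta N\alpha_N}$, and otherwise there are at most $(g_0(q)+6\delta)N$ survivors.

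For this we use the sprinkling argument of Alon, Benjamini and Stacey \cite{ABS} (see also \cite{KLS}). Choose $\ep\in(0,\frac12)$ so that $\pi$ varies by at most $\delta$ on intervals of length $\ep$. Write the occupied set as the union of two independent percolations, with densities $(q-\ep)/(1-\ep)\in[q-\ep,q]$ and $\ep$. Call a cluster of the first one \emph{large} if it has more than $K$ sites. By (G1) and \eqref{eq:chern}, the large clusters cover at least $(\pi(q)-2\delta)N$ sites, except with probability $e^{-c(K)N}$. If no final cluster contains all but $3\delta N$ of these sites, then the large clusters can be split into two families whose unions $A,B$ have at least $\delta N$ sites each and are not joined by an occupied path. There are at most $2^{N/K}$ possible splittings.

Fix one. Suppose a set $Z$ with $|Z|<\kappa_0\delta N/2$ meets every path from $A$ to $B$. The components of $G_N\setminus Z$ which meet $A$, and those which meet $B$, form two disjoint sets of size at least $\delta N/2$, and the smaller one violates (G2). So by Menger's theorem there are at least $\kappa_0\delta N/2$ disjoint paths from $A$ to $B$. Half of them have at most $L=4/(\kappa_0\delta)$ sites. The probability that none of these lies in the second percolation is at most $\exp(-\ep^L\kappa_0\delta N/4)$. Taking $K$ large finishes the proof.
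\end{proof}

\section{Proof of the main result}

\subsection{Preliminaries}

Unless another index is shown, $G$ and $\hg$ refer to $\alpha=\alpha(2)$. A star denotes evaluation at $y_*$, and $q_*=f(y_*)$. Put
\[w(y)=y-v(y),\quad\ell(y)=-\log\max\{f(y),1-f(y)\},\quad\nu(q)=-\frac{q\hg'(q)}{\hg(q)},\quad\Lambda(y)=-\frac{yH'(y)}{H(y)}.\]
The function $u$ increases from $0$ to $\infty$, with $0<u'\le\frac12$ and $-\frac1{12}\le u''<0$. Also $yu'(y)=1-y/(e^y-1)$ increases from $0$ to $1$, and $\Lambda(y)=\nu(f(y))(1-yu'(y))$. In particular, $z\psi(z+y)$ increases in $z$ and decreases in $y$. The next two lemmas are proved in the appendix.

\begin{lemma}\label{lem:prop}
For every $\alpha\in[0,1)$:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $w=W(\ell)$, where $W$ is concave on $[0,\log2]$, $W(0)=0$ and $0\le W'\le1-\alpha$.
\item $v$ and $v/u$ are nondecreasing.
\item $\nu$ is nondecreasing, so $\log\hg$ is concave in $\log q$. The function $\hg$ increases up to a point $q_m=f(y_m)\in[\frac14,\frac12]$ and decreases afterwards, and $G(q_m)=q_m+\frac12$.
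\item $e^{-2y}(1+\nu(f(y)))$ is nondecreasing on $(0,\log2)$.
\item $\Lambda$ increases to $\infty$ on $(y_m,\infty)$, and $\Lambda(y)>1$ for $y>\log2$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:schw}
If $\phi_2\le\ps$ and $y_m<y_*$, then $H^2(y)>y$ for all $y\in[y_m,y_*)$.
\end{lemma}

By \eqref{eq:H}, $y_*$ is the solution of $u+3v=\log\phi_2$, so it increases with $\phi_2$. Part (5) then shows that $\ps$ is well defined, that $y_*\le\log2$ if $\phi_2\le\ps$, and that $\Lambda(y_*)>1$ if $\phi_2>\ps$. In the last case $H(Y)<y_*<Y$, and $\pd\le\pc$ follows from (2). Finally, \eqref{eq:asy} follows from $v(y)=y+O(1)$ and $u(y)=\log y+o(1)$ as $y\to\infty$.

\subsection{Proof of Proposition \ref{prop:cob}}

Let $b=W'(\ell_*)\in[0,1-\alpha]$ and
\[R(y)=(y-y_*)-\frac{u(y)-u_*}{u_*'}.\]
The function $R$ is convex, and positive except at $y_*$. By \eqref{eq:H} and the concavity of $W$,
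\begin{equation}\label{eq:two}
\log y-\log H(y)=(u-u_*)+3(v-v_*),\qquad w-w_*\le b(\ell-\ell_*).
\end{equation}

\smallskip\noindent\emph{Case 1: $y_*\le\log2$.} Here $\ell_*=y_*$, and $\ell(y)\le y$ always. So $v-v_*\ge(1-b)(y-y_*)$, and
\[\log y-\log H(y)\ge\Big(1+\frac{3(1-b)}{u'_*}\Big)(u-u_*)+3(1-b)R(y).\]
A positive multiple of $\log y$ therefore serves as $\xi$. If $\phi_2>\ps$ in this case, then $\alpha>0$ and $b<1$, which gives the strict inequality on 2-cycles.

\smallskip\noindent\emph{Case 2: $y_*>\log2$.} Let $\Delta=(u-u_*)/u_*'-(v-v_*)=w-w_*-R$. Then
\begin{equation}\label{eq:Delta}
(1+3/u_*')(u-u_*)=\log y-\log H(y)+3\Delta(y).
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
\Delta(y)>0\quad\Longrightarrow\quad\Delta(y)+\Delta(H(y))<0.
\end{equation}
With $\Delta^-=\max\{-\Delta,0\}$, the claim gives $\Delta(y)\le\Delta^-(H(y))-\Delta^-(y)$ for all $y$. So we may take $\xi=(\log y-3\Delta^-)/(1+3/u'_*)$. A 2-cycle has one point to the right of $y_*$, where $\Delta\le-R<0$. By the claim, the sum of $\Delta$ over the cycle is negative, and \eqref{eq:Delta} gives the strict inequality.

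To prove \eqref{eq:claim}, let $\Delta(y)>0$, $q=f(y)$ and $m=\max\{q,1-q\}$. Then $w(y)>w_*$, so $\frac12\le m<q_*$. Put $\ep=1-q_*=e^{-y_*}$ and $t=(1-m)/\ep>1$. Since $H(y)=\phi_2\,q(1-q)^3e^{3w(y)}$ and $m(1-m)\ge q_*(1-q_*)$,
\[Z:=H(y)\ge y_*\frac{m(1-m)^3}{q_*(1-q_*)^3}\ge t^2y_*.\]
By \eqref{eq:two},
\[\Delta(y)+\Delta(Z)<b\log\frac{q_*^2}{mf(Z)}-R(Z).\]
As $b\in[0,1]$, it suffices to show that the logarithm is at most $R(Z)$. We have
\[\frac{q_*}m=1+\frac{\ep(t-1)}m\le1+2\ep(t-1),\qquad\frac{f(\zeta y_*)}{q_*}=\frac{1-\ep^\zeta}{1-\ep}\ge1+(\zeta-1)\ep\quad\text{for }\zeta\in[1,2],\]
the second by concavity in $\zeta$. If $t\le\frac32$, take $\zeta=2t-1\le t^2$; the logarithm is then nonpositive.

If $t>\frac32$, then $\ep<\frac13$, because $\ep t\le\frac12$. Taking $\zeta=2$, the logarithm is at most $p(2t-3)$, where $p=\ep/(1+\ep)=1/(e^{y_*}+1)$. On the other hand $u'(2y_*)=\frac12(u'_*+p)$ and $t^2-2\ge\frac32(2t-3)$. So the convexity of $R$ gives
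\[R(Z)\ge R'(2y_*)(Z-2y_*)\ge\tfrac34\,y_*\Big(1-\frac p{u_*'}\Big)(2t-3),\]
provided $p\le u'_*$. It remains to check that $p/u'_*+4p/(3y_*)\le1$. Since $y_*>\log3$, we have $p<\frac14$ and $y_*u'_*>1-\frac12\log3>0.45$. Also $py_*\le\frac27$, because $e^y+1\ge\frac72y$ for all $y$. The sum is thus at most $\frac{2/7}{0.45}+\frac1{3\log3}<0.94$. \qed

\subsection{Proof of Proposition \ref{prop:dom}}

Suppose that $\int u(S)\,d\mu\le\log\phi_1$. The support $\Omega$ of $\mu$ satisfies $h(\Omega)=\Omega$. On $\Omega$ let $\tilde y=f^{-1}(q)$, so that $\tilde y\le y\le Y$. Invariance gives $\int\log(h_2/y)\,d\mu=0$, that is,
\begin{equation}\label{eq:bal}
\int\big(u(S)+3v(\tilde y)\big)\,d\mu=\log\phi_2=u_*+3v_*.
\end{equation}

\smallskip\noindent\emph{Step 1: averaging.} By Lemma \ref{lem:prop}(2), $v(\tilde y)\le u(S)v(Y)/u(Y)$. Then \eqref{eq:bal} gives
\[\phi_1\ge\phi_2^{\,u(Y)/(u(Y)+3v(Y))}.\]

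\smallskip\noindent\emph{Step 2: the extreme points of $\Omega$.} Let
\[y_+=\max_\Omega\tilde y,\qquad y_-=\min_\Omega y,\qquad\bar z=\max_\Omega z.\]
Since $\phi_1<\pc=e^{u_*}$, \eqref{eq:bal} forces $y_+>y_*$. This implies $y_*>y_m$. Indeed, if $y_*\le y_m$, then $Y\le y_m$, so $\hat y=\max_\Omega y$ satisfies $\hat y\le H(\hat y)$ and $y_+\le\hat y\le y_*$.

Next,
\begin{equation}\label{eq:zbar}
u(\bar z+y_-)\le\log\phi_1,\qquad\text{and so}\qquad\bar z+y_-<y_*.
\end{equation}
For $\bar z>0$ this follows from $\bar z=\max_\Omega h_1\le\phi_1\bar z\psi(\bar z+y_-)$. For $\bar z=0$ it follows from our assumption on $\mu$.

Choose a point of $\Omega$ with $\phi_2\hg(q)=y_-$. At this point $q\ge y_-\psi(\bar z+y_-)>y_-\psi(y_*)$. If $q\le q_*$, we would get $\phi_2\hg(q)>y_-\phi_2\psi(y_*)G(q_*)^3=y_-$. So $q>q_*$. As $\hg$ decreases beyond $q_*$ and $y_-$ is minimal,
\begin{equation}\label{eq:ymin}
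y_-=H(y_+)\ge H(Y).
\end{equation}
With \eqref{eq:zbar} this gives $\phi_1\ge1/\psi(H(Y))$. If $\phi_2>\ps$, we have now contradicted $\phi_1<\pd$.

\smallskip\noindent\emph{Step 3: the stable case.} Let $\phi_2\le\ps$. Then $y_m<y_*\le\log2$, so $\alpha>0$ and $\Lambda(y_*)\le1$. Lemma \ref{lem:schw} and \eqref{eq:ymin} give $y_-\ge H^2(y_m)>y_m\ge\log\frac43$. Put
\[A=y_*-y_-\in(0,\log\tfrac32],\qquad\bar y=H(y_-)>y_*.\]
By \eqref{eq:zbar}, $\bar z<A$. Since $\Lambda\le1$ on $[y_-,y_*]$, we have $\bar y\le y_*^2/y_-\le y_*+3A$. Lemma \ref{lem:schw} gives $H(\bar y)>y_-=H(y_+)$, so $\bar y<y_+$. We will reach a contradiction by showing that $q\le f(\bar y)$ on $\Omega$.

We first show that type 1 cannot decrease when type 2 is at its minimum. Let
\[\Gamma(z,y)=\phi_1\psi(S)\,G_{\alpha(1)}(r)^3\]
be its growth factor, which is nonincreasing in $z$. We claim that
\begin{equation}\label{eq:Gam}
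\Gamma(\bar z,y_-)\ge1\qquad\text{if }\bar z>0.
\end{equation}
On $\Omega$ we have $r\le\bar r:=\bar z\psi(\bar z+y_-)\le f(\bar z)\le\frac13$. Let $r_m$ be the maximum point of $\hg_{\alpha(1)}$. If $r_m<\frac13$, then Lemma \ref{lem:prop}(3) and $\phi_1<2\log2$ give $\bar r\le\bar z\le\phi_1r_m(5/6)^3<r_m$. So $\bar r\le r_m$ in all cases, and $\bar z\le\phi_1\hg_{\alpha(1)}(\bar r)=\bar z\,\Gamma(\bar z,y_-)$.

Now take $(z_1,y_1)\in\Omega$ with image $(z_2,y_2)$, and let $q_1,q_2$ be the corresponding values of $q$. Put $\vartheta=\log(f(y_-)/q_1)$ and $\nu_-=\nu(f(y_-))>0$. By Lemma \ref{lem:prop}(3),
\begin{equation}\label{eq:y2}
\log y_2\le\log\bar y+\nu_-\vartheta.
\end{equation}
If $\vartheta\le0$, then $q_2\le f(y_2)\le f(\bar y)$. So assume $\vartheta>0$, and let $d=y_1-y_-\ge0$. When $d\le z_1$ we have $y_1<1$, and
\[\vartheta=u(y_1+z_1)-u(y_-)-\log(y_1/y_-)\le u'(y_-)(z_1+d)-d\le u'(y_-)(z_1-d).\]
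Since $\vartheta$ decreases with $y_1$, the assumption $\vartheta>0$ forces $d<z_1$, so this bound applies. By \eqref{eq:Gam},
\[z_2=z_1\Gamma(z_1,y_1)\ge z_1e^{-d/2}\,\Gamma(z_1,y_-)\ge z_1-d.\]
Hence $\vartheta\le u'(y_-)z_2$.

The function $\log y-u(y+z_2)$ is increasing and concave in $\log y$. With $\lambda=u'(\bar y+z_2)$, \eqref{eq:y2} yields
\begin{align*}
\log q_2&\le\log\bar y-u(\bar y+z_2)+(1-\bar y\lambda)\nu_-\vartheta\\
&\le\log f(\bar y)-z_2\big[\lambda-(1-y_*\lambda)\,\nu_-\,u'(y_-)\big].
\end{align*}
We check that the bracket is nonnegative. Let $p_*=1-y_*u'_*=y_*/(e^{y_*}-1)\ge y_*$. From $\bar y+z_2\le y_*+4A$, $u''\ge-\frac1{12}$ and $u'(y_-)\ge u'(\log2)>\frac5{12}$ we get
\[\lambda\ge(1-A)u'(y_-),\qquad1-y_*\lambda\le p_*(1+A/3).\]
Lemma \ref{lem:prop}(4) gives $\nu_-\le e^{-2A}\nu(q_*)$, and $p_*\nu(q_*)=\Lambda(y_*)\le1$. Therefore
\[(1-y_*\lambda)\nu_-\le e^{-5A/3}\le1-A,\]
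because $A\le\frac12$. Thus $q_2\le f(\bar y)$. Since $h(\Omega)=\Omega$, this contradicts $\bar y<y_+$. \qed

\subsection{Proof of Theorem \ref{thm:main}}

\begin{lemma}\label{lem:surv}
For every $l>0$ there are $l',c>0$ such that, if $y_0\ge l$ and $N$ is large, then with probability at least $1-e^{-cN}$ we have $y_k\ge l'$ for all $k\le e^{cN}$. This does not need the condition $N\alpha_N(i)\to\infty$. Orbits of $h$ satisfy the same bound for all $k$.
\end{lemma}

\begin{proof}
Fix $\ep>0$ so small that
\[\phi_2\psi(z)(z+\ep)-\phi_1\psi(z)z-\ep=(\phi_2-\phi_1)f(z)+\ep(\phi_2\psi(z)-1)>0\quad\text{on }[0,\beta(1)].\]
Let $V=y/(z+\ep)$. Call a step \emph{good} if $y'\ge(1-\delta)h_2(x)$ and $z'\le\phi_1\psi(S)z+\delta$. By compactness there are $\delta,\eta>0$ such that a good step from a state with $V\le\eta$ does not decrease $V$. Any good step multiplies $V$ by at least a constant $\kappa\in(0,1)$. So, while all steps are good, $y\ge\ep V\ge\ep\min\{V_0,\kappa\eta\}\ge l'$ for a constant $l'>0$. By \eqref{eq:low} and \eqref{eq:bin}, a step from $\{y\ge l'\}$ is good except with probability $e^{-cN}$, and a union bound concludes. Steps of $h$ are always good.
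\end{proof}

The lemma gives the lower bound in \eqref{eq:surv}. The upper bound holds because at each step no offspring at all are born with probability at least $e^{-N\max_i\beta(i)}$. From now on $l'$ is the constant given by the lemma for the initial conditions of the theorem, and $a=\alpha_N(2)$.

\begin{proof}[Proof of \textup{(i)}]
Let $V=\log z-\xi(y)$ and $2\ep=\log(\phi_1/\pc)$. For a step from a state with $y\ge l'$ consider the events
\[E=\{x_i'\ge(1-\delta)h_i(x)\text{ for }i=1,2\},\qquad F=\{y'\le h_2(x)+\delta\}.\]
On $E$ we have $V'\ge V-C_1$ for a constant $C_1$. By Proposition \ref{prop:cob},
\[\log\phi_1-u(y)+\xi(y)-\xi(H(y))\ge2\ep.\]
So by uniform continuity we can fix $\delta>0$ and a level $V_+$, below all admissible initial values of $V$, such that
\begin{equation}\label{eq:drift}
V'\ge V+\ep\quad\text{on }E\cap F,\qquad\text{whenever }V<V_+.
\end{equation}
By \eqref{eq:up}, $\P(F^c)\le e^{-c_1Na}$. With $\lambda=c_1Na/(2C_1)$, for $V<V_+$ and large $N$,
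\[\E\big[e^{-\lambda(V'-V)};E\big]\le e^{-\lambda\ep}+e^{-c_1Na/2}\le1.\]
Let $V_-=V_+-C_1-\frac12\log(e/a)$, and kill the chain when $E$ fails or $y<l'$. Each excursion of $V$ below $V_+$ starts above $V_+-C_1$, and during it $e^{-\lambda V}$ is a supermartingale. The excursion therefore goes below $V_-$ with probability at most
\[e^{-\frac\lambda2\log(e/a)}=e^{-c\omega_N}.\]
While $V\ge V_-$ we have $z\ge c\sqrt a$. So by \eqref{eq:low}, $E$ fails at a given step with probability at most $2e^{-cN\sqrt a}\le e^{-c'\omega_N}$. A union bound over $e^{c''\omega_N}$ steps, together with Lemma \ref{lem:surv}, gives the lower bound on $\tau_N^1$.

If $\alpha(2)>0$, then $\omega_N$ is of order $N$ and the upper bound follows as for $\tau^2_N$. Suppose $\alpha(2)=0$, so that $\omega_N=o(N)$, and start from any state with $y\ge l'$. Let $t=\lceil C_2\log(e/a)\rceil$. Think of the attacks on type 2 as independent marks at all sites and times. With probability $(1-a)^{Nt}\ge e^{-C\omega_N}$ there is no mark in the first $t$ steps, and conditionally on this the process is the one with $\alpha_N(2)=0$.

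Lemma \ref{lem:surv} applies to that process, and in it $Ny'/\phi_2$ is binomial with mean $N\psi(S)y$. So with probability $1-o(1)$ we have $y'\ge(1-\delta)\phi_2\psi(S)y$ at each of the $t$ steps. Call this event $E'$. By \eqref{eq:bin},
\[\E[z_t/y_t;E']\le C\Big(\frac{\phi_{1,N}}{(1-\delta)\phi_2}\Big)^t.\]
For small $\delta$ and large $C_2$, it follows that $z_t\le a$ with conditional probability at least $\frac12$. In that case type 1 has no offspring at the next step with probability $e^{-Nz_t}\ge e^{-\omega_N}$. Thus type 1 dies within $t+1=O(\omega_N)$ steps with probability at least $e^{-C\omega_N}$. By Lemma \ref{lem:surv} we can repeat this trial $\lceil e^{(C+1)\omega_N}\rceil$ times, which gives the upper bound.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
There are $n\in\mathbb N$ and $\ep>0$ such that every orbit of $h$ started in $\{y\ge l'\}$ satisfies
\begin{equation}\label{eq:block}
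\frac1n\sum_{k<n}u(S_k)\ge\log\phi_1+4\ep.
\end{equation}
Otherwise there would be orbit segments of length $n\to\infty$ with mean at most $\log\phi_1+1/n$. By Lemma \ref{lem:surv} they lie in a compact subset of $\{y>0\}$, and a weak limit of their empirical measures would contradict Proposition \ref{prop:dom}.

Divide time into blocks of length $n$. Call a block \emph{bad} if it starts in $\{y\ge l'\}$ and the mean of $u(S)$ over it is less than $\log\phi_1+3\ep$. By Theorem \ref{thm:approx} and the uniform continuity of $h$, a block is bad with conditional probability $o(1)$, uniformly in the past. So, for any fixed $\eta>0$ and large $N$, more than a fraction $\eta$ of the first $t/n$ blocks are bad with probability at most $e^{-t}$. Recall that $u\ge0$. Taking $\eta$ small, we find for $t\le e^{cN}$ a multiple of $n$ that
\[\sum_{k<t}u(S_k)\ge t(\log\phi_1+2\ep)\]
except with probability $e^{-t}+e^{-cN}$. By \eqref{eq:bin},
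\begin{equation}\label{eq:super}
z_t\,\phi_{1,N}^{-t}\exp\sum_{k<t}u(S_k)\quad\text{is a supermartingale,}
\end{equation}
and $z_t\ge\beta(1)/N$ on $\{\tau^1_N>t\}$. Hence
\[\P(\tau^1_N>t)\le CNe^{-\ep t}+e^{-t}+e^{-cN},\]
which gives the upper bound. For the lower bound, \eqref{eq:low} shows that as long as $z\ge N^{-1/2}$, a step multiplies $z$ by at least a positive constant, except with probability $e^{-c\sqrt N}$.
\end{proof}

For (iii) we need an orbit which stays near the unstable fixed point.

\begin{lemma}\label{lem:stay}
Let $\phi_2>\ps$ and $\phi_1<\pc$. There are a rectangle $Q=[0,\zeta]\times I\subset\X\cap\{z<y\}$, with $\zeta>0$ and $y_*\in I$, and a $\kappa<1$ such that $\phi_1\psi(S)<\kappa$ on $Q$ and the following holds. If $\tilde h$ is continuous, uniformly close enough to $h$, and $0\le\tilde h_1\le\kappa z$ on $Q$, then some orbit of $\tilde h$ starting in $\{\zeta\}\times I$ stays in $Q$ forever.
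\end{lemma}

\begin{proof}
Since $H'(y_*)<-1$, we can take $I$ small and centered at $y_*$, and then $\zeta$ small, so that $\tilde h_2$ maps the bottom side of $Q$ above $I$ and the top side below $I$. Every curve in $Q$ joining these two sides then has a closed subarc whose image is again such a curve. Start from $\{\zeta\}\times I$ and intersect the resulting nested subarcs.
\end{proof}

\begin{proof}[Proof of \textup{(iii)}]
By (ii) we may assume $\phi_2>\ps$. The mean map $h^N(x)=\E_x[x']$ is continuous, and converges uniformly to $h$ by Theorem \ref{thm:approx}. By \eqref{eq:bin} and Lemma \ref{lem:stay}, for large $N$ it has an orbit $\tilde x^k=(\tilde z_k,\tilde y_k)$ in $Q$ with $\tilde z_0=\zeta$ and $\tilde z_k\le\kappa^k\zeta$. We will force the chain to follow this orbit.

First we bound the variance of one step. Resampling the type and the attack at a site $o$ can change the number of type $i$ survivors only if $o$ has type $i$ in one of the two samples. The change is then at most one plus the total size of the unattacked type $i$ clusters of $G_N\setminus\{o\}$ adjacent to $o$. These clusters are independent of the variables at $o$, and each contributes a second moment of at most $\sup_nn^2(1-\ua)^n\le C/\ua^2$. The Efron--Stein inequality gives
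\[\operatorname{Var}_x(x'_i)\le\frac{Cx_i}{N\ua^2}\le\frac{C'h_i^N(x)}{N\ua^2},\]
where the last bound comes from counting isolated unattacked sites. Let $b=L/(\ua\sqrt N)$ and
\[B_k=\big\{x\in\X:|x_i-\tilde x^k_i|\le b\,(\tilde x^k_i)^{1/2}\text{ for }i=1,2\big\}.\]
For a large constant $L$, Chebyshev's inequality gives $\P_{\tilde x^k}(x'\in B_{k+1})\ge\frac12$.

Let $T\le C\log N$ be the first $k$ with $\tilde z_k\le4b^2$. If $k<T$ and $x\in B_k$, then $x_i\ge\tilde x^k_i/2$ for both $i$. The laws $(p_j)$ and $(\tilde p_j)$ of the state $j\in\{0,1,2\}$ of one site after growth, started from $x$ and from $\tilde x^k$, therefore satisfy $\sum_j(p_j-\tilde p_j)^2/p_j\le Cb^2$. The likelihood ratio of the two product measures has second moment at most $(1+Cb^2)^N$. By Cauchy--Schwarz,
\[\P_x(x'\in B_{k+1})\ge\tfrac14e^{-CNb^2}.\]
Start from a configuration within $O(1/N)$ of $\tilde x^0$. It lies in $B_0$, and both its densities are bounded below. On $B_T$ we have $z\le6b^2$, so type 1 has no offspring with probability at least $e^{-6Nb^2}$. Multiplying these bounds gives $\P(\tau^1_N\le T+1)\ge\exp(-C\ua^{-2}\log N)$.
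\end{proof}

\subsection{Proof of Theorem \ref{thm:ds}}

The statement about $y_k$ is in Lemma \ref{lem:surv}.

(i) Summing Proposition \ref{prop:cob} along an orbit of $H$ gives $\sigma\ge e^{-u_*}$, and $y_*$ attains this value. If $\phi_1>\pc$, steps of $h$ satisfy $E$ and $F$, so $V$ is bounded below by \eqref{eq:drift}. If $\phi_1<\pc$, use Lemma \ref{lem:stay} when $\phi_2>\ps$, and part (ii) otherwise.

(ii) The bound \eqref{eq:block} gives both $z_k\to0$ and $\bar\sigma\le1/\pd$. For the asymptotics write $\phi=\phi_2$. Let $J_-:(0,Y]\to(0,y_m]$ and $J_+:(0,Y]\to[y_m,\infty)$ be the inverse branches of $H$. By \eqref{eq:H},
\begin{equation}\label{eq:branch}
y/\phi\le J_-(y)\le Cy/\phi,\qquad\log H(y)=\log\phi-3y+O(1)\quad\text{for }y\ge y_m,
\end{equation}
with constants independent of $\phi$. For large $\phi$, let $n$ be the largest integer with $J_-^n(Y)\ge H(Y)$. Then $n\sim3\gamma\phi/\log\phi$, and
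\[J^n_-(Y/2)\le J^n_-(Y)<\phi H(Y)<H(Y/2).\]
So $H(y)=J_-^n(y)$ for some $y\in[Y/2,Y]$. This point has period $n+1$, and by \eqref{eq:branch} the sum of $u$ over its orbit is $\log\phi+O(1)$. Hence $\log(1/\bar\sigma)\le(1+o(1))\log\pd$.

(iii) Since $H'(y_*)<-1$, there are $0<y_a<y_b<y_*$ with $H^2(y_a)>y_a$ and $H^2(y_b)<y_b$. So $H$ has a 2-cycle, and $\sigma<\bar\sigma$ by Proposition \ref{prop:cob}.

Now regard $\log(y_2/y_0)$ and $\log(z_2/z_0)$ as functions of $(y_0,\phi_1)\in[y_a,y_b]\times[1,L]$, with $z_0$ as a parameter. They extend continuously to $z_0=0$, where they equal
\[\log(H^2(y_0)/y_0)\qquad\text{and}\qquad2\log\phi_1-u(y_0)-u(H(y_0)).\]
For large $L$, each has strictly opposite signs on the corresponding pair of sides of the rectangle. By the Poincar\'e--Miranda theorem they have a common zero for every small $z_0>0$. As $z_0\to0$, any limit point of these zeros consists of a point of a 2-cycle of $H$ and of the $\phi_1$ whose logarithm is the mean of $u$ over that cycle. By Proposition \ref{prop:cob}, $\phi_1\in(1,\pc)$ for small $z_0$. \qed

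\subsection{Proof of Theorem \ref{thm:gap}}

Here $h$ is smooth. An attracting cycle of $h$ has arbitrarily small neighborhoods $U$ in $\X$ with $h(\overline U)\subset U$. By Theorem \ref{thm:approx}, the chain started in $U$ stays there, following the cycle, for $e^{cN}$ steps with probability at least $1-e^{-cN}$. If the cycle is interior, this gives \eqref{eq:coex}. If it lies in $\{z=0\}$ and the mean of $u$ over it exceeds $\log\phi_1$, then \eqref{eq:super} gives \eqref{eq:dom} as before. So it suffices to construct such cycles.

Write $\phi=\phi_2$ and consider the equation
\begin{equation}\label{eq:super-cycle}
H(Y)=J_-^n\big(J_+^L(y_m)\big),\qquad L\ge0.
\end{equation}
For large $\phi$, $J_+$ maps $[y_m,Y]$ into itself. By \eqref{eq:branch}, the logarithms of the two sides of \eqref{eq:super-cycle} are $-3\gamma\phi+O(\log\phi)$ and $-n\log\phi+O(n+\log\phi)$, uniformly in $L$. So for large $n$ and every $L$ there is a solution $\phi\in[n,n^2]$. For this $\phi$ the critical point $y_m$ lies on a cycle of $H$ of period $n+L+2$ and multiplier $0$.

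(i) We let the critical orbit linger near $y_*$, an idea familiar from the quadratic family \cite{HK}. The interval $[J_+^2(y_m),J_+(y_m)]$ contains $y_*$ and is mapped into itself by $J_+$. By \eqref{eq:branch}, its endpoints are $(\frac13+o(1))\log\phi$. For large $n$ we thus have $\Lambda\ge2$ on it, so $|\log(J_+^j(y_m)/y_*)|\le C2^{-j}$ for $j\ge1$. The mean of $u$ over the cycle is therefore at least $(Lu_*-C)/(n+L+2)$. For fixed $n$ and large $L$ this exceeds $\log(\theta\pc)$. When $\phi_1<\theta\pc$, the transversal multiplier is less than one and the cycle attracts for $h$.

(ii) Take $L=0$ and $M=n+2$. The cycle consists of $y_1=Y$ and $y_j=J_-^{M-j}(y_m)$ for $2\le j\le M$. We have $\sum_ju(y_j)=\log\phi+O(1)$ and $M\sim3\gamma\phi/\log\phi$. So $\phi^0=\exp(M^{-1}\sum_ju(y_j))$ satisfies $\phi^0-1\sim\pd-1$. We show that an attracting interior cycle bifurcates from this one at $\phi_1=\phi^0$.

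Write $h^M(z,y)=(z\Pi,\Xi)$. At $(z,y,\phi_1)=(0,Y,\phi^0)$ we have $\Pi=1$ and $\partial_{\phi_1}\Pi>0$. All first derivatives of $\Xi$ vanish there, because the last step passes through $q_m$. Let a dot denote the derivative in the initial value of $z$, and let $d_j=\dot y_j/y_j$. Then $d_1=0$, $\dot z_1=1$, $0<\dot z_j\le(\phi^0)^M\le C\phi$, and
\[d_{j+1}=-\nu(f(y_j))\big[(1-y_ju'(y_j))\,d_j-u'(y_j)\dot z_j\big].\]
In particular $d_2=\nu(f(Y))u'(Y)\ge ce^Y/Y$. For $2\le j<M$ we have $-\nu(f(y_j))=1-O(y_j)$, and these $y_j$ sum to $O(1/\phi)$. Hence $d_j\ge d_2/2-CM\phi>0$ for $2\le j\le M$ when $n$ is large. Since $G_{\alpha(1)}$ is nonincreasing,
\[\partial_z\log\Pi\le-\sum_{j=1}^Mu'(y_j)(\dot y_j+\dot z_j)<0.\]
By the implicit function theorem, for small $z>0$ the equations $\Pi=1$, $\Xi=y$ have a solution with $y=Y+O(z)$ and $\phi_1=\phi^0+O(z)$. At this fixed point the Jacobian of $h^M$ has upper left entry $1+z\,\partial_z\Pi$, and its other entries are $O(z)$. Its eigenvalues are $1+z\,\partial_z\Pi+O(z^2)$ and $O(z)$, so the cycle attracts. \qed

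\appendix
\section{Technical proofs}

Throughout, $q=f(y)$ and
\[t=2q-1,\qquad D=\sqrt{\alpha+(1-\alpha)t^2}\in[|t|,1],\qquad s=\tfrac12(1+t/D).\]
The function $s$ is nondecreasing in $q$, with $s\le q$ for $q<\frac12$ and $s\ge q$ for $q>\frac12$. From $G=2(1-q)/(1+D)$ and $1-D^2=4(1-\alpha)q(1-q)$ we get
\[w=-\log\frac{1+D}2,\qquad v'(y)=\frac sq,\qquad\nu=\frac{3s}{1-q}-1,\qquad\Lambda=\frac{3s+q-1}{\psi(y)}.\]
When $\alpha=0$, these derivatives are one-sided at $q=\frac12$.

\begin{proof}[Proof of Lemma \ref{lem:prop}]
(1) Both $w$ and $\ell=-\log\frac{1+|t|}2$ are functions of $|t|$ which vanish at $|t|=1$, and
\[W'=(1-\alpha)\cdot\frac{|t|}D\cdot\frac{1+|t|}{1+D}.\]
Both fractions are at most one and nondecreasing in $|t|$, while $\ell$ decreases with $|t|$.

(2) We have $v'\ge0$. The function $w$ is concave on $[0,\log2]$, vanishes at $0$ and is nonincreasing beyond $\log 2$. So $v/y=1-w/y$ is nondecreasing. By the concavity of $u$, so is $y/u$.

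(3) The formula for $\nu$ shows that it is nondecreasing, negative for $q<\frac14$ and positive for $q>\frac12$, with a single change of sign. If $\alpha>0$, the equation $\nu=0$ reads $D=3(1-2q)/(1+2q)$, which gives $G=q+\frac12$. If $\alpha=0$, then $q_m=\frac12$ and $G(q_m)=1$. (This identity also appears in \cite{FLR}.)

(4) On $(0,\log2)$ the function equals $3(e^{-y}-e^{-2y})(1-W'(y))$, a product of nonnegative nondecreasing factors.

(5) This follows from the formula for $\Lambda$, since $3s+q-1>1$ for $q>\frac12$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:schw}]
The hypotheses imply $\alpha>0$ and $\Lambda(y_*)\le1$. We first show that $H$ has negative Schwarzian derivative on $(y_m,\infty)$. The Schwarzian of $f$ is $-\frac12$, so it suffices to show that the Schwarzian of $\hg$ is nonpositive on $(q_m,1)$.

Let primes denote derivatives in $\log(q/(1-q))$. In this variable $q$ has Schwarzian $-\frac12$, and $(\log\hg)'=-n$ with $n=3s+q-1>0$. By the chain rule, the inequality we need is
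\begin{equation}\label{eq:schw}
2nn''+n^2-n^4\le3(n')^2.
\end{equation}
Direct differentiation gives
\[q'=q(1-q),\qquad q''=-tq',\qquad s'=\frac{s(1-s)}D,\qquad s''=-ts'\,\frac{3-D^2}{2D^2}.\]
If $q\ge\frac12$, then $n''\le0$ and $n\ge1$, so \eqref{eq:schw} holds. If $q_m<q<\frac12$, then $\frac16<s<\frac12$, $|t|=(1-2s)D$, $n\le3s-\frac12$ and $n'\ge3s(1-s)/D\ge\frac5{12}$. Consequently
\[n''\le\frac{3|t|}{2D^2}\,n'\le\frac{1-2s}{2s(1-s)}(n')^2,\qquad2nn''\le\frac{(3s-\frac12)(1-2s)}{s(1-s)}(n')^2\le\frac65(n')^2.\]
Since $n^2-n^4\le\frac14<\frac95(n')^2$, \eqref{eq:schw} follows.

We conclude with Singer's minimum principle \cite{Sin}. Suppose that $H^2(y)\le y$ for some $y\in[y_m,y_*)$. Then $H(\hat y)=y$ for some $\hat y\in(y_*,H(y)]$, and $H^2(\hat y)=H(y)\ge\hat y$. On $(y,\hat y)$ the map $H^2$ has positive derivative and negative Schwarzian. By the mean value theorem, $(H^2)'\ge1$ at some point on each side of $y_*$, while $(H^2)'(y_*)\le1$. So $(H^2)'$ has a positive local minimum in $(y,\hat y)$. At such a point the Schwarzian is nonnegative, a contradiction.
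\end{proof}

\end{document}
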